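# The Limits of Power-Law Scaling in Large Binary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the extreme resonances and the admittance of a finite random binary network on the square lattice. Both are governed by the resistance $r_n$ of critical percolation in a square of side $n$. At the critical proportion, the $k$th largest resonance has order $r_{n/\sqrt k}^2$. The four response formulae of Almond et al. hold, at and away from criticality, once the number of nodes is replaced by $r_\ell^2$, where $\ell$ is the smaller of the network side and the correlation length. The proofs use no empirical spectral law, scaling hypothesis or effective medium approximation.

## 1. Introduction and summary

A disordered mixture of resistors and capacitors can have an admittance that grows as a fractional power of the frequency. The standard model is a square network between two bus-bars, with $n$ bonds in each row and $N=n(n-1)$ interior nodes. Each bond independently has admittance $y_2$ with probability $p$, and $y_1$ otherwise. The ratio $\mu=y_2/y_1$ is positive for a resistor–resistor network and imaginary for a capacitor–resistor network. At $p=1/2$, duality gives the infinite network the admittance $Y=\sqrt{y_1y_2}$ [2,3]. A finite network follows this law only over a limited range of $\mu$.

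Almond et al. [1] derived four formulae for the finite network at $p=1/2$. Their derivation rests on numerical observations of the poles of $Y$, which appeared to be log-normally distributed and to range from $1/N$ to $N$. They conjectured an extension to $p\ne1/2$ and left a rigorous treatment, in particular of the extreme pole, as an open problem. Non-rigorous scaling theory [4–6] predicts that the range is set by the percolation conductivity exponent.

On the rigorous side, Armstrong, Kuusi and Loher [7] bound the homogenization length of general finite-range media by a power of the contrast. Đanković, Markering, Miller and Yuan [8] prove tightness and convergence of the resistance metric of critical clusters on the triangular lattice, and note that their tightness argument also applies to the square lattice. Neither result locates the resonances or the crossover of a two-component network.

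Our aim is to locate both. Define
$$r_n=1/\mathbb E\,Y\qquad\text{for } p=\tfrac12,\ y_1=1,\ y_2=0,$$
rounding non-integer indices up. Let $L(p)$ be the percolation correlation length, with $L(1/2)=\infty$. We take $p\in[1/4,3/4]$, although any compact subinterval of $(0,1)$ would do. There are constants $c,\gamma>0$, and for each $\varepsilon>0$ a constant $K$ independent of $n$, $p$ and $k$, such that each of the following holds with probability at least $1-\varepsilon$.

**Result A (resonances).** Let $p=1/2$, $n\ge K$ and $1\le k\le cN$. Write $-M_1\ge\dots\ge-M_{N'}$ for the non-zero roots in $\mu$ of the Kirchhoff determinant. Then
$$K^{-1}r_{n/\sqrt k}^{2}\ \le\ M_k^{-1},\ M_{N'+1-k}\ \le\ K\,r_{n/\sqrt k}^{2}.\tag{1}$$

**Result B (response).** Put $s_i=1$ if the $y_i$ bonds connect the bus-bars, and $s_i=-1$ otherwise. Simultaneously for all $\mu\neq0$ with $\operatorname{Re}\mu\ge0$,
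$$Y=y_1\sqrt{\mu}\,\Big(1+\frac1{\rho\mu}\Big)^{s_1/2}\Big(1+\frac\mu\rho\Big)^{s_2/2}e^{\Theta(\mu)},\qquad \rho=r^2_{\min(n,L(p))},\qquad|\Theta|\le K.\tag{2}$$

**Result C (power law).** If $p=1/2$, then for all these $\mu$ we also have
$$|\Theta(\mu)|\le K\Big(\frac{|\mu|}\rho+\frac1{\rho|\mu|}\Big)^{\gamma}.\tag{3}$$

Thus the square-root law emerges for $r_n^{-2}\ll|\mu|\ll r_n^2$, and the ends of this range have the order of the extreme resonances.

Section 2 collects the percolation estimates we use. Section 3 relates the resonances to areas enclosed by interfaces. Section 4 proves resistance estimates that are uniform below the correlation length. Section 5 proves Result A, and Section 6 proves Results B and C. Section 7 compares them with earlier formulae, and Section 8 discusses what remains open.

## 2. Network models and their percolation properties

### 2.1 The network

The nodes are $\{0,\dots,n\}\times\{0,\dots,n-1\}$, and the two extreme columns are the bus-bars. We set $y_1=1$ and $y_2=\mu$. The $y_1$ bonds are called *open* and the others *closed*. A dual bond is *dual-open* if it crosses a closed bond. The dual network is a rotated copy of the original, with bus-bars at the top and bottom. We extend the random configuration to all of $\mathbb Z^2$.

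Distances are in the maximum norm, and $B(z,\ell)$ is the box of radius $\ell$ about $z$. Unless stated otherwise, resistances refer to the open bonds alone. A *quad* $V$ is a lattice polygon with two disjoint boundary arcs, its *ends*, and $R(V)$ is the resistance between them.

The symbol $\asymp$ means equality up to constant factors. For random quantities, $\simeq$ means that the logarithm of the ratio is tight. Results B and C are immediate for bounded $n$, so we may take $n$ large.

### 2.2 Percolation estimates

Let $L(p)$ be the least $n\ge4$ for which the minority bonds connect the bus-bars with probability at most $1/10$. The following facts are standard [9–12]. For any fixed $\Lambda$, (P1)–(P4) hold for both open and dual-open bonds, uniformly in $p$ and in $m\le n\le\Lambda L(p)$, with some $\alpha\in(0,1)$.

**(P1)** Rectangles of fixed shape are crossed with probability bounded away from 0 and 1 (RSW). An arm from scale $m$ to scale $n$ has probability at most $C(m/n)^\alpha$. Consider families of open paths of diameter at least $\kappa n$ in a square of side $n$, using no bond more than twice. For fixed $\kappa$, the maximal size of such a family has bounded moments of every order, by the BK inequality and Menger's theorem.

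**(P2)** Three alternating arms in a half-plane have probability at most $C(m/n)^2$. Six alternating arms in the plane have probability at most $C(m/n)^{2+\alpha}$.

**(P3)** The alternating four-arm probability $\pi_4(m,n)$ is quasi-multiplicative, comparable to its value at $p=1/2$, and at least $c(m/n)^{2-\alpha}$. A central box of size $m$ is pivotal for crossing a square of side $n$ with probability $\asymp\pi_4(m,n)$. The quantity $\varpi_n=n^2\pi_4(1,n)$ satisfies $|p-\frac12|\varpi_n\le C$.

**(P4)** Let $V$ be a quad of fixed shape and size $n$. Form $H$ by moving its ends outwards, and its other two sides inwards, by $\delta n$. The probability that $V$ is crossed but $H$ is not tends to zero with $\delta$. Indeed, this event forces three half-plane arms near a side or one arm near a corner (compare [13]).

**(P5)** The majority bonds cross a rectangle of bounded aspect ratio and size at least $\Lambda L(p)$ with probability tending to one as $\Lambda\to\infty$.

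### 2.3 A moment inequality

Let $Z_1,\dots,Z_\nu\ge0$ be distributed as $Z$, with each pairwise independent of all but a bounded number of the others. Bound the terms that depend on the largest term by $\max Z_i$. Every other term is the minimum of an independent pair. Since $\min(Z,Z')\le b+Z'\mathbf 1_{Z>b}$, for any $b\ge0$ we get
$$\Big\|\sum Z_i\Big\|_q\le C\nu^{1/q}\|Z\|_q+\nu^2\big(b+\mathbb P(Z>b)^{1/q}\|Z\|_q\big).\tag{4}$$

## 3. Linear circuit analysis

### 3.1 Energies and duality

Let $E_1(u)$ and $E_2(u)$ be the sums of $|\nabla u|^2$ over the open and the closed bonds. For $h\ge0$, $Y(h)$ is the minimum of $E_1+hE_2$ over potentials equal to 1 and 0 on the two bus-bars. Hence $\log Y(h)$ is Lipschitz in $\log h$.

Give the dual-open bonds conductance 1 and the other dual bonds conductance $h$. For any rectangle, planar duality gives
$$Y(h)\,Y^*(h)=h.\tag{5}$$
Exchanging the two components replaces $p$ by $1-p$ and $Y(\mu)$ by $\mu Y(1/\mu)$. It therefore suffices to study small resonances and $|\mu|\le1$.

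Resistance between vertices is a metric. The resistance $R$ between two sets is the minimum of $\sum_e\mathbb P(e\in\Gamma)^2/y_e$ over random paths $\Gamma$ joining them. We also use two rules of extremal length [14].

- **Parallel rule.** If every open path joining the sets crosses at least one of the regions $V_i$, then $1/R\le\sum1/R(V_i)$.
- **Series rule.** If every such path crosses all of the disjoint regions $V_i$, then $R\ge\sum R(V_i)$. This remains true when all open bonds outside the $V_i$ are given zero resistance.

### 3.2 Poles and zeros

Consider the eigenvalues $M\in(0,\infty)$ of
$$E_1(u,\cdot)=M\,E_2(u,\cdot).\tag{6}$$
With both bus-bars *grounded*, these are the $M_k$ of Result A. With one bus-bar *floating*, they give the zeros of $Y$, as in [1]. For either problem, let $\mathcal N(\lambda)$ count the eigenvalues in $(0,\lambda]$.

Diagonalising $E_1$ and $E_2$ simultaneously shows that $\mathcal N(\lambda)\ge k$ whenever the non-zero elements of some $k$-dimensional space satisfy
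$$0<E_1(u)\le\lambda\min_{w:\,E_1(w)=0}E_2(u-w).\tag{7}$$

For a bound in the other direction, let $v$ be a function on dual vertices that is constant on each dual bus-bar. Let $E_1^*(v)$ be its energy on the dual-open bonds. Orient each dual bond $e^*$ from the right of $e$ to its left, and put
$$\mathcal B(u,v)=\sum_{e\text{ open}}\nabla u(e)\,\nabla v(e^*).$$
Take $E_1$-orthonormal eigenfunctions $u_i$ of (6). The field equal to $M_i^{-1/2}\nabla u_i$ on open bonds and $-M_i^{1/2}\nabla u_i$ on closed bonds is source-free, so it has a stream function $v_i$. In the floating problem the net current is zero, and we may take $v_i=0$ on both dual bus-bars. Directly from (6),
$$E_1^*(v_i,v_j)=\delta_{ij},\qquad\mathcal B(u_i,v_j)=M_i^{-1/2}\delta_{ij}.$$
Consequently,
$$\mathcal B=\mathcal B'+\mathcal B'',\quad|\mathcal B''(u,v)|\le T\sqrt{E_1(u)E_1^*(v)}\quad\Longrightarrow\quad\mathcal N(\lambda)\le\operatorname{rank}\mathcal B'\ \text{ for }\lambda<T^{-2}.\tag{8}$$
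Otherwise some non-zero $u=\sum c_iu_i$, with all $M_i\le\lambda$, would satisfy $\mathcal B'(u,\cdot)=0$. Taking $v=\sum c_iv_i$ would then contradict the bound on $\mathcal B''$.

### 3.3 The resonances and the interfaces

Regard the bus-bars as open and the dual bus-bars as dual-open. An *interface* is a sequence of adjacent pairs (vertex, dual vertex). At each step, either the vertex moves along an open bond or the dual vertex moves along a dual-open bond. The interfaces are loops, together with two arcs ending at the corners of the network. Orient them with the dual vertex on the left.

For a portion $\Gamma$ of an interface, plot the successive values of $(u,v)$ in the plane and close the polygon with a straight segment. Let $\mathcal A(\Gamma)=\oint v\,du$ around this polygon.

Each open bond of the network is traversed once in each direction, and contributes $\nabla u(e)\nabla v(e^*)$ in total. Steps along a bus-bar contribute nothing. Neither do the closing segments of the two arcs, since at all four corners $u=0$ in the grounded problem and $v=0$ in the floating problem. Hence
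$$\mathcal B(u,v)=\sum_{\text{interfaces }\Gamma}\mathcal A(\Gamma).\tag{9}$$

## 4. The resistance of near-critical clusters

To use (9) we must compare the largest resistance in a box with a typical crossing resistance. At $p=1/2$, estimates of this kind are due to [8]. We give a separate proof that is uniform in $p$. In Sections 4.1–4.6, scales are powers of two between 4 and $\Lambda L(p)$.

### 4.1 Preliminary observations

For an open path $\Gamma$ in a square $D$ of side $n$, let $R_D(\Gamma)$ be the resistance in $D$ between its endpoints. Define
$$X(D)=\max\sum_iR_D(\Gamma_i).$$
The maximum is over families of bond-disjoint self-avoiding open paths in $D$, all but at most one of which have diameter at least $n/4$.

Cover $D$ by the squares $S\subset D$ of side $m$ with corners on the grid of mesh $m/2$. There are at most $4(n/m)^2$ of them. A path of diameter at least $m/4$ splits into pieces of diameter between $m/4$ and $m/2$, each contained in some $S$. The triangle inequality and Rayleigh monotonicity give
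$$X(D)\le\sum_SX(S).\tag{10}$$
Fix $a=\alpha/2$ and $q>4/a$, and put $x_n=\|X(D)\|_q$. Then
$$x_n\le4(n/m)^2x_m.\tag{11}$$
Call a scale $k$ a *record* if $x_m\le(m/k)^ax_k$ for all $m\le k$.

### 4.2 Junctions

A *junction* is a pair of quads $(H,V)$ as in (P4). We show that for every record $k$ there is a junction with
$$\mathbb P\big(H\text{ is crossed and }R(V)\ge cx_k\big)\ge c.\tag{12}$$
It is taken from a fixed finite list of shapes and dilated by a scale $m\asymp k$. For bounded $k$ this is trivial, so let $k$ be large.

**Step 1: a path of high resistance.** Apply (4) to (10) with $n=k$ and $m=\delta k$. Writing $D$ now for a square of side $m$, we get
$$x_k\le C\delta^{a-2/q}x_k+C_\delta\big(b+\mathbb P(X(D)>b)^{1/q}x_k\big).$$
Fix $\delta$ so that the first term is at most $x_k/2$, and take $b=x_k/4C_\delta$. Then $\mathbb P(X(D)>b)\ge\varepsilon_0$ for a constant $\varepsilon_0>0$.

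In what follows we discard events of total probability at most $\varepsilon_0/2$. By (P1) we may assume that the maximising family has bounded size. One of its paths $\Gamma$ then has $R_D(\Gamma)\ge b_1$, with $b_1\asymp x_k$.

**Step 2: a bridge.** Since $k$ is a record, the covering squares of side $\kappa m$ satisfy
$$\|\max_SX(S)\|_q\le C\kappa^{a-2/q}x_k.\tag{13}$$
By RSW, with probability tending to one as $\kappa\to0$, every open path of horizontal extent at most $\kappa m$ has diameter at most $\sqrt\kappa\,m$. Using (13), fix $\kappa$ so that, outside a discarded event, all these narrow paths have $R_D\le b_1/8$.

Remove a piece of diameter $\kappa m$ from each end of $\Gamma$. Decompose the rest in the manner of Hammersley and Welsh [15]. That is, cut it at a leftmost vertex, and then cut each half at its last rightmost vertex, at the last leftmost vertex of what remains, and so on. Stop when the remainder is narrow.

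The four narrow pieces contribute at most $b_1/2$. The other pieces are *bridges*: each has width at least $\kappa m$ and stays in the vertical strip between its endpoints. By (P1) we may assume that their number is bounded. Hence one bridge, with endpoints $z$ and $z'$, has $R_D\ge b_2\asymp x_k$.

**Step 3: a quad.** By (13), choose $\delta_1\ll\kappa$ so that all open paths of diameter at most $4\delta_1m$ have $R_D\le b_2/16$. Take a grid of mesh $\delta_2m$, with $\delta_2\ll\delta_1$. Let $V$ be the smallest union of full grid columns of $D$ containing the bridge, with the two cells containing $z$ and $z'$ removed. The two notches are the ends of $V$, and the bridge contains a crossing of $V$.

Suppose that some open crossing of $V$ starts, at the notch of $z$, from a vertex not joined to $z$ in $D\cap B(z,2\delta_1m)$. This crossing, the bridge and a dual path separating them form three half-plane arms from scale $\delta_2m$ to scale $\delta_1m$. Because the ends of $\Gamma$ were trimmed, its continuation beyond $z$ supplies a fourth, disjoint arm.

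By (P1), (P2) and Reimer's inequality, such arms occur at some cell with probability at most $C\delta_2^{-2}(\delta_2/\delta_1)^{2+\alpha}$. For small $\delta_2$ we may discard this event, and the corresponding one at $z'$.

The unit current through $V$ can now be completed to a unit flow from $z$ to $z'$. At each end we add a convex combination of flows of energy at most $b_2/16$. Thus $\sqrt{b_2}\le\sqrt{R(V)}+\frac12\sqrt{b_2}$, so that $b_2/4\le R(V)<\infty$. There are boundedly many choices of $V$, so one of them has this property with probability at least $c$. Now (P4) gives (12).

### 4.3 Building circuits from junctions

A *diagram* is a finite family of simple polygonal arcs and loops, coloured black (open) or white (dual-open). Opposite colours meet only at finitely many transversal crossings, and at each crossing one colour has priority.

Dilate a fixed diagram by $\ell$, and fix a small tolerance proportional to $\ell$. Suppose that (12) holds for each colour having priority, with resistance bound $b$, at a scale $m$ for which $\ell/m$ is sufficiently large but bounded. Then the following has probability at least $c$.

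- Each curve is followed, within the tolerance, by a path of its colour, except for a gap at each crossing where it yields.
- Each gap lies in a quad $V$ whose resistance, in the colour having priority, is at least $b$.
- The interrupted path ends in two *rails*. These cross $V$ from end to end, on either side of the other path.

To prove this, put a junction at each crossing. Join the junctions by thin polygonal tubes following the curves, with opposite colours kept disjoint. Tubes of the priority colour cut across the two protruding ends of $H$. Tubes of the other colour run along the two components of $V\setminus H$.

Condition on the bonds in all the sets $H\cap V$. The black requirements are then increasing, the white requirements are decreasing, and they depend on disjoint sets of bonds. By Harris's inequality, the probability is at least the product of the junction probabilities (12) and the RSW probabilities of the tubes. This is Kesten's gluing device [9].

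We shall use the following consequence of planar duality, and call it *closing the gap*. If an open path contains no crossing of $V$, then the two white rails can be joined inside $V$ by a dual-lattice path that does not cross it.

### 4.4 The effect of network size

Let $Q=B(z,\ell)$ and $Q^+=B(z,J\ell)$. Call $Q$ *irregular* if at least six interfaces cross $Q^+\setminus Q$, or if two crossing interfaces reach $Q$ within distance $\eta\ell$ of each other.

The first event has probability at most $CJ^{-2-\alpha}$. The second forces three half-plane arms, or one arm near a corner of $Q$, so its probability tends to zero with $\eta$. We can therefore fix a large power of two $J$, and then $\eta$, so that for all large $\ell$,
$$\mathbb P(Q\text{ is irregular})\le(8J)^{-2}.\tag{14}$$

Reveal the interfaces starting on $\partial Q^+$ until they reach $Q$ or leave $Q^+$. Suppose that $Q$ is regular and four of them reach it. The unrevealed region $\Omega\supset Q$ is then a flower domain [11,16]. Its boundary consists of four paths, the *petals*, which are alternately open and dual-open. Their tips lie on $\partial Q$, at least $\eta\ell$ apart. Given $\Omega$ and everything outside it, the bonds in $\Omega$ have their original law.

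Draw a black arc across $Q$ between the two boundary arcs facing the open petals. Draw two white arcs between those facing the dual petals, yielding to the black arc at two points at least $\ell$ apart.

End every arc with a hook. The hook leaves $Q$ under its target petal, circles that petal's anticlockwise-first tip at radius about $\eta\ell/10$, and re-enters $Q$. A path following the hook meets the target petal before it can leave $\Omega$. After rounding the positions of the tips, finitely many such diagrams suffice.

Realise the diagram in an independent configuration and copy that configuration into $\Omega$. Let $k$ be a record with $\ell/k$ large but bounded. With conditional probability at least $c$ we obtain the event

> $\mathcal F_Q$: the open petals are joined in $\Omega$, and every open path joining them in $\Omega$ crosses two quads in $Q$ that are at least $\ell/2$ apart and each have resistance at least $cx_k$.

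Indeed, if such a path failed to cross one of the quads, closing the gap would join the two dual petals in $\Omega$ without crossing it. This is impossible.

Now let $A$ and $A'$ be vertex sets outside $Q^+$, in a domain containing $Q^+$. Define

> $\mathcal E_Q$: there is a flower domain as above and, using only bonds outside $\Omega$, $A$ is joined to one open petal, $A'$ is joined to the other, and $A$ is not joined to $A'$.

This event occurs whenever $Q$ is regular and pivotal for the connection from $A$ to $A'$. On $\mathcal E_Q\cap\mathcal F_Q$ the two sets are connected, and every connecting path crosses both quads.

Take $A$ and $A'$ to be opposite sides of a square of side $n\ge Ck$, and take $Q$ central. If $Q$ is pivotal then so is $Q^+$, and the latter event is independent of the regularity of $Q$. By (P3) and (14),
$$\mathbb P(\mathcal E_Q)\ge\big(c-CJ^{2-\alpha}(8J)^{-2}\big)\pi_4(\ell,n)\ge c'(\ell/n)^{2-\alpha},$$
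provided $J$ was chosen large enough. Apply the series rule to $c(n/\ell)^2$ disjoint boxes and take expectations. This gives
$$x_n\ge c(n/k)^\alpha x_k\qquad\text{for every record }k\le n/C.$$

Given $n$, let $k\le n$ maximise $x_k/k^a$. Then $k$ is a record and $x_n\le(n/k)^ax_k$. Since $a<\alpha$, the ratio $n/k$ is bounded. Thus there is a record within a bounded factor below every scale. Together with (11), this yields
$$c(n/m)^\alpha\le x_n/x_m\le C(n/m)^2\qquad(m\le n).\tag{15}$$
It also shows that the constructions above are available at every large scale $\ell$, with resistance bound $cx_\ell$.

### 4.5 Crossings of low resistance

Let $G_n$ be the conductance across $B(0,4n)\setminus B(0,n)$. We show that $x_nG_n$ has bounded moments.

**Step 1: a single bottleneck.** Let $U=B(0,3n)$. Call the open clusters of the annulus $U\setminus B(0,2n)$ that cross it *terminals*. Say that $U$ has a *$\delta$-bottleneck* if the terminals can be divided into two groups $A,A'$ such that

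- the resistance between $A$ and $A'$ in $U$ is at most $t=\delta x_n$;
- for some $y\in B(0,n)$, every open path from $A$ to $A'$ in $U$ uses a bond of $B(y,\delta n)$.

We claim that the probability of this tends to zero with $\delta$, uniformly in $n$. For bounded $n$ the event is empty once $\delta$ is small.

Consider the boxes of radius $\ell_i=(4J)^{-i}n$ centred on $(\ell_i/2)\mathbb Z^2$, for $1\le i\le I$. Condition on the outer annulus and fix $A,A'$. Let $\mathcal E_Q'$ be the event that $\mathcal E_Q$ holds and that, outside $\Omega$, each of $A,A'$ has resistance at most $t$ to its petal.

On $\mathcal E'_Q\cap\mathcal F_Q$, giving the open bonds of $Q^+$ zero resistance makes the resistance from $A$ to $A'$ at most $2t$. Suppose that this event also holds for a second box $\tilde Q$. If $\delta$ is small in terms of $I$, then (15) and the series rule force $Q^+$ to meet both quads of $\tilde Q$, and likewise with the roles reversed.

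The two boxes therefore have comparable sizes and lie within a comparable distance of each other. So only boundedly many of the events $\mathcal E'_Q\cap\mathcal F_Q$ can occur together. Since $\mathbb P(\mathcal F_Q\mid\mathcal E'_Q)\ge c$, we obtain
$$\sum_Q\mathbb P(\mathcal E_Q')\le C,\qquad\text{with }C\text{ independent of }I.\tag{16}$$

Round $y$ to the grid of mesh $\ell_I/4$, and choose the nearest box $Q_i$ at each scale. The annuli $Q_i^+\setminus Q_i$ are disjoint. By (14), the probability that some $y$ has fewer than $j$ regular boxes is at most
$$C(4J)^{2I}I^j(8J)^{-2(I-j)},$$
which tends to zero as $I\to\infty$ for fixed $j$.

At a bottleneck with $\delta n\le\ell_I/4$, every $Q_i$ is pivotal, so every regular $Q_i$ satisfies $\mathcal E'_{Q_i}$. By (16), the probability that $j$ such events occur is at most $C/j$. By (P1), the number of choices of $A,A'$ is tight. Choosing $j$, then $I$, and then $\delta$ proves the claim.

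**Step 2: tightness of $x_nG_n$.** By (P1) and Menger's theorem, with probability at least $1-\varepsilon$ a set of at most $k=k(\varepsilon)$ open bonds cuts every crossing of $B(0,3n)\setminus B(0,2n)$. Let $\mathcal L$ be the set of vertices still joined to $B(0,n)$ when these bonds are removed.

Put $n_1=n/16$. Given $n_i$, use Step 1 to choose $\delta_i$ so that, with probability at least $1-2^{-i}\varepsilon$, no box $B(z,3n_i)$ with $z\in n_i\mathbb Z^2\cap B(0,4n)$ has a $\delta_i$-bottleneck. Then choose $n_{i+1}\le\delta_in_i/20$. All the ratios $n_i/n$ can be taken independent of $n$.

For some $i\le k^2+1$, no distance between cut bonds lies in $(10n_{i+1},10n_i]$. The cut then splits into well-separated groups of diameter at most $10n_{i+1}$. The unit current across the large annulus has energy $1/G_n$, and one group carries a net current of at least $1/k$ out of $\mathcal L$. Take a box $U=B(z,3n_i)$ about this group. It contains no other cut bond.

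If $g=\mathbf 1_{\mathcal L}$ on $\partial U$, summation by parts shows that the pairing of $\nabla g$ with the current in $U$ has modulus at least $1/k$. By Cauchy–Schwarz, the resistance in $U$ between $\partial U\cap\mathcal L$ and $\partial U\setminus\mathcal L$ is at most $k^2/G_n$.

Every open path between these two sets passes through the group. It therefore starts in a terminal inside $\mathcal L$ and ends in a terminal outside $\mathcal L$. As $U$ has no bottleneck, $k^2/G_n>\delta_ix_{n_i}\ge c(\varepsilon)x_n$.

**Step 3: moments.** Call a box $B(z,m)$, with $z\in m\mathbb Z^2$, *resistive* if its surrounding annulus has conductance at most $K/x_m$. These events have finite-range dependence. By Step 2 their probability is close to one when $K$ is large.

By a Peierls count, with probability at least $1-Ce^{-cn/m}$ every path across the large annulus meets a resistive box. The parallel rule and (15) then give $G_n\le C(n/m)^4/x_n$. For $m=4$ this bound is deterministic. Hence
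$$\|G_n\|_{q'}\le C_{q'}/x_n\qquad\text{for every }q'.\tag{17}$$

By the parallel rule, (17) extends to the conductance of any rectangle with sides $\asymp n$. Conversely, by RSW and (10), such a rectangle has resistance at most $Cx_n$ with probability at least $c$. Its mean conductance is therefore $\asymp1/x_n$. In particular, the order of $x_n$ does not depend on $q$, and $x_n\asymp r_n$ when $p=1/2$.

### 4.6 The effect of the proportion $p$

Let $\Pi_n$ count the bonds in a square of side $n$ that have four alternating arms to distance $n$. It satisfies the analogue of (10), and $\mathbb E\Pi_n\asymp\varpi_n$. Apply (4) with $m=\delta n$ and $b=\nu^{2q}\,\mathbb E\Pi_m$, and use Markov's inequality. This gives
$$\|\Pi_n\|_q\le C\delta^{-2/q}\|\Pi_m\|_q+C_\delta\varpi_m.$$
By (P3), $\varpi_m\le C\delta^\alpha\varpi_n$. Iterating with a small fixed $\delta$ shows that $\|\Pi_n\|_q\le C\varpi_n$.

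On the torus $(\mathbb Z/n\mathbb Z)^2$, let $\sigma$ be the least open energy of a potential that increases by 1 around the horizontal period. Any vertical band of width $n/4$ bounds $\sigma$ above by its conductance, so $\|\sigma\|_q\le C/x_n$.

With probability at least $c$, an open cycle winds once horizontally. Cut it into pieces of diameter about $n/10$, whose number is tight, and replace each piece by the optimal flow in a square containing it. With probability at least $c'$, this gives a unit circulation of energy at most $Cx_n$. Thus $\mathbb E\sigma\asymp1/x_n$.

By Russo's formula, $|d\,\mathbb E\sigma/dp|\le4\,\mathbb E\sum_e\Delta_e$, where $\Delta_e$ is the increase in $\sigma$ on opening a closed bond $e$. Let $u$ be an optimal potential. For any periodic $\psi$ with $\nabla\psi(e)=1$, the test potential $u-\nabla u(e)\psi$ gives
$$\Delta_e\le|\nabla u(e)|^2E_1(\psi).$$

Let $\ell$ be the least scale such that the endpoints of $e$ are joined within distance $\ell$ of $e$. Suppose first that $\ell\le n/100$. Then the following hold.

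- The bond $e$ has four arms to distance $\asymp\ell$.
- We have $|\nabla u(e)|^2\le X(S)E_1(u;S)$ for a grid square $S$ of side $\asymp\ell$.
- We may take for $\psi$ the potential of a grid annulus about $e$ inside $B(e,\ell/2)$, restricted to the cluster of one endpoint in that box. Its energy is at most the conductance $G$ of the annulus.

For bounded $\ell$ we count all bonds instead, and take for $\psi$ the indicator of an endpoint.

The bonds of scale $\ell$ therefore contribute at most $C\sigma\max(\Pi XG)$. The maximum is over $O((n/\ell)^2)$ locations, and all three factors are taken at scale $\asymp\ell$. By Hölder's inequality the expected contribution is at most
$$C(n/\ell)^{2/q}\varpi_\ell/x_n\le C(\ell/n)^{\alpha/2}\varpi_n/x_n.$$

Any remaining bond with $\Delta_e>0$ has four arms to distance $\asymp n$, since a small isolated cluster can be shifted by a constant at no cost. For such a bond, $\Delta_e$ is at most the conductance of a vertical band avoiding $e$. These bonds contribute at most $C\varpi_n/x_n$ in expectation.

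Summing over $\ell$ gives $|d\log\mathbb E\sigma/dp|\le C\varpi_n$. Integrating from $1/2$ to $p$ and using (P3), we conclude that $x_n\asymp r_n$ whenever $n\le\Lambda L(p)$.

### 4.7 Summary

Let $W$ be a rectangle with sides $\asymp n\le\Lambda L(p)$. The following hold for both open and dual-open bonds, and for every $q$.

1. For $m\le n$, we have $c(n/m)^\alpha\le r_n/r_m\le C(n/m)^2$.
2. The largest finite resistance $D(W)$ between two vertices of $W$ satisfies $\|D(W)\|_q\le C_qr_n$.
3. The conductance across $W$ has $L^q$ norm at most $C_q/r_n$.

Item 2 follows by covering $W$ with squares as in (10).

## 5. The distribution of the resonances

### 5.1 An upper bound on their number

Consider either problem (6) in a rectangle with sides $\asymp n\le\Lambda L(p)$. We split the areas in (9) dyadically, as in Young's theory of integration [17].

Start with whole interfaces, at a dyadic level $m\asymp n$ exceeding their diameters. A portion at level $m$ has diameter at most $m$. If its diameter is at most $m/2$, pass it unchanged to level $m/2$. Otherwise cut it into portions of diameter between $m/8$ and $m/2$, and pass these on. At level 8, cut into single steps, for which $\mathcal A=0$.

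If $\Gamma$ is cut into $\Gamma_1,\dots,\Gamma_j$, then $\mathcal A(\Gamma)-\sum\mathcal A(\Gamma_i)$ equals $\oint v\,du$ around the polygon formed by the $j+1$ division points. This bilinear form has rank at most $j+1$. Its modulus is at most $(j+1)\operatorname{osc}_\Gamma u\,\operatorname{osc}_\Gamma v$.

At level $m$, cover the network by $O((n/m)^2)$ rectangular windows with sides $\asymp m$ and bounded overlap. Assign each portion to a window $W$ containing it. Its vertices are joined in $W$ by open bonds and the two bus-bars, so
$$\operatorname{osc}_\Gamma u\le3\sqrt{D(W)E_1(u;W)}.$$
The dual bound holds for $v$.

Let $\nu_W$ count the portions produced by cutting in $W$. At level 8 it is bounded. At higher levels, each portion contains a sub-arc of diameter $\asymp m$ that avoids either the bus-bars or the dual bus-bars. That sub-arc is flanked by an open or a dual-open path, and a bond flanks at most two portions. By (P1), $\nu_W$ has bounded moments.

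We have thus written $\mathcal B=\sum_m\sum_W\mathcal B_W$, with
$$\operatorname{rank}\mathcal B_W\le2\nu_W,\qquad|\mathcal B_W(u,v)|\le w_W\sqrt{E_1(u;W)E_1^*(v;W)}.$$
Here $w_W=C\nu_W\sqrt{D(W)D^*(W)}$, and Section 4.7 gives $\|w_W\|_q\le C_qr_m$.

By Cauchy–Schwarz, (8) applies with $\mathcal B'=0$ and $T=C\sum_m\max_Ww_W$. For large $q$, the least eigenvalue therefore satisfies
$$\|M_{\min}^{-1/2}\|_q\le C\sum_m(n/m)^{2/q}r_m\le Cr_n.\tag{18}$$

Next fix $\ell\le n$. Put into $\mathcal B'$ all windows of level $m>\ell$, together with those of level $m\le\ell$ for which $w_W>(m/\ell)^{\alpha/2}r_\ell$. The remainder satisfies (8) with $T=Cr_\ell$.

A window of level $m\le\ell$ is selected with probability at most $C(m/\ell)^{\alpha q/2}$. Take $q\ge12/\alpha$. By Cauchy–Schwarz, its expected contribution to the rank is at most $C(m/\ell)^3$. Hence
$$\mathbb E\,\mathcal N(cr_\ell^{-2})\le C\sum_{m>\ell}(n/m)^2+C\sum_{m\le\ell}(n/m)^2(m/\ell)^3\le C(n/\ell)^2.\tag{19}$$

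### 5.2 A lower bound on their number

Let $p=1/2$. Take a diagram consisting of a black loop and a white loop that cross twice, each having priority once, surrounded by a further white loop. By Sections 4.3 and 4.4, it is realised with probability at least $c$ in a box of any side $\ell\ge\ell_0$, with resistance bound $b=cr_\ell$.

Let $V$ be the quad where black has priority, and $V^*$ the quad where white has priority. The two open rails in $V^*$ belong to one open cluster, which the outer loop confines to the box. Every open path between these rails crosses $V$. Otherwise, closing the gap would complete the white loop to a circuit that separates the rails without crossing the path.

By the series rule, there is a function $u$ supported on this cluster that equals 0 and 1 on the two rails, is constant along open bonds outside $V$, and satisfies $0<E_1(u)\le1/b$.

If $E_1(w)=0$, then $u-w$ is constant along the open bonds of $V^*$ and differs by 1 between the rails. Its rotated gradient between the rails is a unit flow across $V^*$ on dual-open bonds. Hence $E_2(u-w)\ge b$.

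Both bounds add over disjoint boxes, so (7) holds with $\lambda=b^{-2}$ on the span of these functions. Therefore, for $\ell_0\le\ell\le n/4$,
$$\mathcal N(Cr_\ell^{-2})\ \text{ stochastically dominates }\ \mathrm{Bin}\big(\lceil c(n/\ell)^2\rceil,c\big).\tag{20}$$

### 5.3 Location of the $k$th resonance

Let $A$ be a large constant. Apply (19) and Markov's inequality with $\ell=An/\sqrt k$. This shows that $M_k\ge cr_\ell^{-2}$ with probability at least $1-C/A^2$. If this $\ell$ exceeds $n$, use (18) instead.

Next apply (20) with $\ell=\max(\ell_0,n/(A\sqrt k))$. For $k\le cN$, it shows that $M_k$ exists and is at most $Cr_\ell^{-2}$, with probability close to one when $A$ and $n$ are large.

In both cases $r_\ell\asymp r_{n/\sqrt k}$, with constants depending on $A$. Exchanging the components replaces each $M$ by $1/M$. **This proves Result A.**

## 6. Asymptotic analysis of the response

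### 6.1 The percolation regions

Take a rectangle with sides $\asymp n\le\Lambda L(p)$, and let $0<h\le Cr_n^{-2}$.

**Case 1: the open bonds connect the bus-bars.** Expand a minimiser for $h=0$ in the eigenbasis of the floating problem. Its component in $\ker E_1$ vanishes on both bus-bars and can be removed. What remains satisfies $E_2\le E_1/M_{\min}$, so
$$Y(0)\le Y(h)\le Y(0)(1+h/M_{\min}).$$
By (18) and Section 4.7, $Y(h)\simeq1/r_n$.

**Case 2: they do not.** The dual network is then in Case 1, and (5) applies.

Together the two cases give, simultaneously for $0<h\le Cr_n^{-2}$,
$$Y(h)\simeq\begin{cases}1/r_n,&s_1=1,\\ h\,r_n,&s_1=-1.\end{cases}\tag{21}$$

### 6.2 The response for general $p$

We first record a block argument, which glues resistances through random paths as in [18]. Suppose that each rectangle with sides in $[\ell,4\ell]$ has resistance at most $T$, in either direction, with probability sufficiently close to one. Then a rectangle with sides $\asymp n\ge\ell$ has resistance at most $CT$ with probability at least $1-Ce^{-cn/\ell}$.

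To see this, divide the rectangle into cells with sides in $[\ell,2\ell]$. Call a pair of adjacent cells *good* if its lengthwise resistance and the crosswise resistances of both cells are at most $T$. A Peierls count and Menger's theorem give, with the stated probability, $cn/\ell$ crossing chains of good pairs with no pair in common.

Along each chain, the union of the optimal random crossings contains a path across the large rectangle. Now choose a chain uniformly at random. Each bond belongs to boundedly many of the small rectangles, so the resulting random path has energy at most $C(\ell/n)^2(n/\ell)^2T=CT$.

Let $\ell\le L(p)$ and $h\asymp r_\ell^{-2}$. By (21), the hypothesis holds for the two-component network with $T=C/\sqrt h$. It also holds for the dual network. By (5), every rectangle with sides $\asymp n\ge\ell$ satisfies
$$\mathbb P\big(C^{-1}\le Y(h)/\sqrt h\le C\big)\ge1-Ce^{-cn/\ell}.\tag{22}$$

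Given $\varepsilon$, take $\Lambda$ large and sum the failure probabilities in (22) over dyadic $\ell\le\min(L(p),n/\Lambda)$. The Lipschitz property of $\log Y$, together with $Y(1)=1$, fills the gaps between the corresponding values of $h$. We obtain $Y(h)\simeq\sqrt h$ simultaneously for $1/\rho\le h\le1$.

It remains to treat $h\le1/\rho$. If $n\le\Lambda L(p)$, this is covered by (21). Suppose that $n>\Lambda L(p)$ and that the open bonds are the majority. By (P5) and Section 4.7, the block argument applies at $h=0$, with $\ell$ a fixed large multiple of $L(p)$ and $T=Cr_{L(p)}$. With high probability, $s_1=1$ and
$$c/\sqrt\rho\le Y(0)\le Y(h)\le Y(1/\rho)\le K/\sqrt\rho.$$
If the open bonds are the minority, apply this to the dual network and use (5). Finally, exchanging the components covers $h\ge1$. This proves (2) for all real $\mu>0$.

### 6.3 The power law when $p=1/2$

Fix $h\in[1/\rho,1]$, and choose $\ell\le n$ with $hr_\ell^2\asymp1$. By Section 4.7, $k=n/\ell\ge c(h\rho)^{1/4}$. Let $u$ be the potential, let $E=E_1+hE_2$, and let $d_0\asymp\sqrt{n\ell}$ be dyadic. We may assume that $k$ is large.

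Consider the annuli $B(z,2d)\setminus B(z,d)$, with $z\in d_0\mathbb Z^2$ in the network and $d\in[d_0,n/20]$ dyadic. Each is a union of four overlapping rectangles. Discard any rectangle whose full width does not fit in the network, and truncate the others to the network. By (22), outside an event of probability $Ck^Ce^{-c\sqrt k}$, all the retained rectangles have conductance $\asymp\sqrt h$ in both directions.

Lengthwise crossings of the retained rectangles form a connected set that encloses $B(z,d)$ within the network. This set touches any bus-bar that the enclosed region touches. Apply the maximum principle, average over the optimal random crossings, and use Cauchy–Schwarz. This gives
$$\big(\operatorname{osc}_{B(z,d)}u\big)^2\le Ch^{-1/2}E\big(u;B(z,2d)\setminus B(z,d/2)\big).\tag{23}$$

The maximum of the crosswise potentials of the rectangles is a cutoff function $\psi$ with $E(\psi)\le C\sqrt h$. It vanishes on $B(z,d)$ and equals 1 on the sides of $B(z,2d)$ that lie in the network.

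Let $o=\operatorname{osc}_{B(z,2d)}u$. Let $u_0$ be a value of $u$ in that box, chosen to be the bus-bar value if the box meets a bus-bar. Inside the box, truncate $u$ to the interval $[u_0-o\psi,u_0+o\psi]$. The resulting potential $\tilde u$ is admissible and constant on $B(z,d)$, and $|\nabla\tilde u|\le\max(|\nabla u|,o|\nabla\psi|)$. By (23) at radius $2d$,
$$E(\tilde u)\le E(u)-E(u;B(z,d))+C\,E\big(u;B(z,4d)\setminus B(z,d)\big).\tag{24}$$

Since $u$ is the minimiser, (24) implies $E(u;B(z,d))\le\frac C{C+1}E(u;B(z,4d))$. This is the classical hole-filling inequality. Iterating it gives
$$E(u;B(z,4d_0))\le Ck^{-c}\,Y.$$

The energy of $\tilde u$ does not depend on the bonds in $B(z,d)$. So (24) also shows that changing bonds in $B(z,d_0)$ increases $\log Y$ by at most $CE(u;B(z,4d_0))/Y$. The squares of these bounds sum over $z$ to at most $Ck^{-c}$.

Let $F$ be $\log(Y/\sqrt h)$ truncated to $[-1,1]$. By (5) and self-duality, $\mathbb EF=0$. Partition the bonds into $O(k)$ blocks, each inside some $B(z,d_0)$. The one-sided Efron–Stein inequality gives
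$$\mathbb EF^2\le Ck^{-c}+Ck^Ce^{-c\sqrt k}\le C(h\rho)^{-c_1}.$$

Take $\gamma=c_1/4$. On each interval $2^j\le h\rho\le2^{j+1}$, apply Chebyshev's inequality at level $2^{-\gamma j}$ to $O(2^{\gamma j})$ equally spaced points. The failure probability is $O(2^{-\gamma j})$, which is summable in $j$. The Lipschitz property fills the gaps, and Section 6.2 handles bounded $j$. This proves (3) for real $\mu>0$.

### 6.4 Complex admittance ratios

For $\mu$ off the negative real axis, $Y(\mu)=E_1(u)+\mu E_2(u)$, where $u$ is the complex potential. Hence $\arg Y$ lies between 0 and $\arg\mu$. The function
$$\Phi(w)=\log Y(e^w)-w/2$$
is therefore holomorphic in $|\operatorname{Im}w|<\pi$, with $|\operatorname{Im}\Phi|\le\pi/2$. It follows that $|\Phi'|\le C$ in $|\operatorname{Im}w|\le3\pi/4$.

The logarithms of the two correction factors in (2) also change by a bounded amount between $|\mu|$ and $\mu$. So (2) extends to $\operatorname{Re}\mu\ge0$.

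For $1/\rho\le|\mu|\le\rho$, apply the two-constants theorem to $\Phi$ in the half-discs of radius $3\pi/4$ centred at $\log|\mu|$. There $\Phi$ is bounded, and on the diameter it obeys the estimate of Section 6.3. This extends (3), with a smaller $\gamma$. Outside this range, (3) follows from (2). **This proves Results B and C.**

## 7. Comparison with earlier formulae

### 7.1 The critical network

The sign choices $(s_1,s_2)=(-1,1),(1,1),(-1,-1),(1,-1)$ in (2) give Cases 1–4 of [1], with $N$ replaced by $r_n^2$. By (1), the conjecture that the largest resonance has order $N$ is equivalent to $r_n\asymp n$. Published simulations [19] indicate $r_n\approx n^\zeta$ with $\zeta=0.9826(8)$. That value would give $M_{N'}\approx N^{0.98}$, which is hard to distinguish from $N$ in small networks.

A root of the Kirchhoff determinant might cancel in $Y$, but the extreme true poles still have the order stated in (1). To see this, use the partial fraction expansion
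$$Y(h)=Y(0)+hg(h),\qquad g(h)=w_\infty+\sum_k\frac{w_k}{h+M_k},$$
whose weights are non-negative. If no true pole has modulus below $A/\rho$, then $g$ varies by at most a factor of 2 on $[0,A/\rho]$. Hence
$$Y(\sqrt A/\rho)\le Y(1/\rho)+2A^{-1/2}Y(A/\rho),$$
which contradicts (2) for large $A$.

The log-normal law of [1] fails in the tails. By (19) and (20), in a large network the expected number of resonances per node below a small $\lambda$ is $\asymp\ell^{-2}$, where $\lambda r_\ell^2\asymp1$. This lies between $c\lambda^{1/\alpha}$ and $C\lambda^{1/2}$. A log-normal tail decays faster than every power.

### 7.2 General $p$

When $(s_1,s_2)=(1,-1)$, formula (2) gives the dynamic range
$$Y(\infty)/Y(0)\simeq r^2_{\min(n,L(p))}.$$
It saturates at $N\asymp L(p)^2$. The interpolation conjectured in [1] saturates at $N\asymp|p-\frac12|^{-2}$. This is too early, because $|p-\frac12|L(p)\to\infty$ as $p\to1/2$ [9].

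For $p<1/2$ and $n\gg L(p)$, formula (2) reads
$$Y(h)\simeq\sqrt h+1/r_{L(p)},\qquad0\le h\le1.$$
Up to constant factors, this is the crossover predicted in [4–6].

## 8. Discussion

The extreme resonances, the ends of the power-law region and the percolation plateaux are all determined by the single sequence $r_n$. The link between them is the area formula (9). It bounds the inverse of a small resonance by the product of a primal and a dual resistance, and two interlinked loops attain this bound.

We have not determined the growth exponent of $r_n$. In particular, we have not proved that it differs from 1, as the simulations suggest. It also remains open whether the factor $e^{\Theta}$ in the crossover region, and the rescaled extreme resonances, have limiting distributions.

## References

1. D. P. Almond, C. J. Budd, M. A. Freitag, G. W. Hunt, N. J. McCullen, N. D. Smith, The origin of power-law emergent scaling in large binary networks, arXiv:1204.5601.
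2. J. B. Keller, J. Math. Phys. 5 (1964) 548.
3. A. M. Dykhne, Sov. Phys. JETP 32 (1971) 63.
4. A. L. Efros, B. I. Shklovskii, Phys. Status Solidi B 76 (1976) 475.
5. J. P. Straley, J. Phys. C 9 (1976) 783.
6. Th. Jonckheere, J. M. Luck, Dielectric resonances of binary random networks, J. Phys. A 31 (1998) 3687.
7. S. Armstrong, T. Kuusi, A. Loher, Homogenization at a polynomial scale in high contrast, arXiv:2609.27647.
8. I. Đanković, M. Markering, J. Miller, Y. Yuan, The scaling limit of random walk and the intrinsic metric on planar critical percolation, arXiv:2604.14122.
9. H. Kesten, Scaling relations for 2D-percolation, Comm. Math. Phys. 109 (1987) 109.
10. P. Nolin, Near-critical percolation in two dimensions, Electron. J. Probab. 13 (2008) 1562.
11. H. Duminil-Copin, I. Manolescu, Planar random-cluster model: scaling relations, arXiv:2011.15090.
12. G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
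13. O. Schramm, S. Smirnov, On the scaling limits of planar percolation, Ann. Probab. 39 (2011) 1768.
14. R. J. Duffin, The extremal length of a network, J. Math. Anal. Appl. 5 (1962) 200.
15. J. M. Hammersley, D. J. A. Welsh, Quart. J. Math. 13 (1962) 108.
16. C. Garban, G. Pete, O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, J. Amer. Math. Soc. 26 (2013) 939.
17. L. C. Young, Acta Math. 67 (1936) 251.
18. M. Biskup, J. Ding, S. Goswami, Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field, Comm. Math. Phys. 373 (2020) 45.
19. P. Grassberger, Conductivity exponent and backbone dimension in 2-d percolation, Physica A 262 (1999) 251.
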